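\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\Z}{\mathcal Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\x}{\mathbf x}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Prescribed trapped modes in zigzag graphene nanoribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the continuous Dirac model of a zigzag graphene nanoribbon with a compactly supported electrostatic potential. We prove that every finite set of non-zero energies, with arbitrary multiplicities, is the whole point spectrum for some smooth potential supported in any given open set. Zero is never an eigenvalue. We also study the least amplitude needed to trap a mode. Slightly below a threshold it equals the distance to that threshold, and near zero it is asymptotic to the energy itself.
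\end{abstract}

\section{Introduction}

Klein tunneling makes it hard to confine electrons in graphene by an electric field. In a zigzag ribbon the continuous spectrum has no gap, so every bound state must be decoupled exactly from the propagating waves. In one valley, the ribbon $\Pi=(0,1)\times\R$ is described by the problem \cite{Brey,KNO}
\begin{equation}\label{main}
(\D+V)\psi=\omega\psi,\qquad
\D=\begin{pmatrix}0&-i\partial_x+\partial_y\\-i\partial_x-\partial_y&0\end{pmatrix},\qquad u(0,y)=v(1,y)=0
\end{equation}
for $\psi=(u,v)$. A \emph{potential} $V$ is a real bounded measurable function which vanishes for large $|y|$. A \emph{trapped mode} is a non-zero solution in $L^2(\Pi)$. The multiplicity of the continuous spectrum changes at the \emph{thresholds} $\pm\omega_N$, where $\omega_N=(1+\kappa_N^2)^{1/2}$ and $\kappa_2<\kappa_3<\dots$ are the positive roots of $\tan\kappa=\kappa$.

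Kozlov, Nazarov and Orlof \cite[Theorem 1.1]{KNO}, see also \cite{KNOnote}, proved that each energy $\omega$ slightly below $\omega_N$ carries a trapped mode for some potential with amplitude of order $\sqrt{\omega_N-\omega}$. This eigenvalue is simple. Our first result removes the restrictions on the position, number and multiplicity of the eigenvalues, and it controls the entire point spectrum.

\begin{theorem}\label{T1}
Let $\E\subset\R\setminus\{0\}$ be a non-empty finite set, let $m_\omega$, $\omega\in\E$, be positive integers, and let $O\subset\Pi$ be a non-empty open set.

{\rm(i)} There is a real $V\in C_0^\infty(O)$ such that each $\omega\in\E$ is an eigenvalue of $\D+V$ of multiplicity exactly $m_\omega$, and $\D+V$ has no other eigenvalues.

{\rm(ii)} If $O$ contains a half-disc centred on $\partial\Pi$, then for any $\eta>0$ one can also achieve $\|V\|_\infty<\max_{\omega\in\E}|\omega|+\eta$.

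{\rm(iii)} No potential has a trapped mode at $\omega=0$.
\end{theorem}

The second result concerns the least trapping amplitude
\[
\delta_*(\omega)=\inf\{\|V\|_\infty:\ V\text{ is a potential with a trapped mode at }\omega\},
\]
which is an even function of $\omega$.

\begin{theorem}\label{T2}
Let $\omega>0$ and let $\omega_N$ be the smallest threshold greater than $\omega$.

{\rm(i)} $0<\delta_*(\omega)\le\min\{\omega,\ \omega_N-\omega\}$.

{\rm(ii)} There is $\delta_N>0$ such that, if $\omega_N-\omega\le\delta_N$, no potential with $-(\omega_N-\omega)\le V\le\delta_N$ has a trapped mode at $\omega$. For these energies
\[
\delta_*(\omega)=\omega_N-\omega,
\]
and the infimum is not attained.

{\rm(iii)} $\delta_*(\omega)=\omega\,\bigl(1+O(|\log\omega|^{-2})\bigr)$ as $\omega\to0+$.
\end{theorem}

The upper bounds are obtained with smooth potentials. For the bound $\omega_N-\omega$ the support is long, whereas in \cite{KNO} it is fixed. Theorem \ref{T1}(ii) shows that arbitrarily weak potentials with fixed support trap modes of small energy. Hence a neighbourhood of $\omega=0$ must be excluded from the non-existence statement \cite[Theorem 1.2(iii)]{KNO} if its constant is to be independent of the potential. We do not determine $\delta_*$ at the remaining energies, and we do not treat infinite point spectra.

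Embedded eigenvalues in armchair ribbons were constructed in \cite{KNOarm,JKN}. A surface with a cylindrical end and a finite positive number of eigenvalues was found in \cite{CD}. We use several known ideas. An embedded eigenvalue can be preserved by tuning finitely many parameters \cite{Naz,AHM}. Multiplicities survive a singular limit under a transversality condition \cite{CdV}. A degenerate level contains states which are decoupled from the open channels \cite{FW}. A potential acts on a flat band through a Toeplitz operator, as for Landau levels \cite{BM}. Radial potentials in the plane can have zero modes \cite{DSP}. To remove unwanted eigenvalues we prove that products of solutions at different energies are linearly independent (Lemma \ref{Lprod}).

Sect.~\ref{S2} deals with the free ribbon. In Sect.~\ref{S3} we add a potential and reduce the problem to finite matrices. Both theorems are proved in Sect.~\ref{S4}, apart from a lemma on radial potentials, which is left to the Appendix.

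\section{Dirac equation}\label{S2}

\subsection{Problem statement and symmetries}\label{S21}

We write $\x=(x,y)$ and $z=x+iy$, so that $\D(u,v)=-2i(\partial_{\bar z}v,\partial_zu)$. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$. The dot product is bilinear, and $\ip\cdot\cdot$ is linear in the first argument. The transform $\hat\psi(\lambda)=\int e^{i\lambda y}\psi\,dy$ turns $\D$ into
\[
\D(\lambda)=-i\sigma_1\partial_x+\lambda\sigma_2\quad\text{on}\quad\{(u,v)\in H^1(0,1)^2:\ u(0)=v(1)=0\}.
\]
The self-adjoint operator $\D$ is the direct integral of these operators over real $\lambda$. Solutions in parts of $\Pi$ are understood to belong locally to its domain, so they satisfy the boundary conditions. Inside $\Pi$ they lie in $H^1_{\rm loc}$, and they are real-analytic where $V=0$. We use Carleman's unique continuation theorem \cite{Car}: a vector function with $|\partial_{\bar z}g|\le C|g|$ in a connected open set vanishes if it vanishes on a non-empty open subset. It applies to $g=(\bar u,v)$.

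The matrix $\sigma_3$ maps solutions for $(V,\omega)$ to solutions for $(-V,-\omega)$. The map $(u,v)\mapsto(v,-u)(1-x,y)$ interchanges the edges. The antiunitary map $\J(u,v)=(-\bar v,\bar u)$ satisfies $\J^2=-1$ and commutes with the differential expression $\D+V$, but it does not preserve the boundary conditions.

\subsection{Location of the wave vector}

Let $\omega\ne0$ be real. The solutions of $\D(\lambda)e=\omega e$ with $u(0)=0$ are multiples of
\begin{equation}\label{wave}
e(x;\lambda,\omega)=\Bigl(\omega\frac{\sin\kappa x}{\kappa},\ -i\cos\kappa x+i\lambda\frac{\sin\kappa x}{\kappa}\Bigr),\qquad\kappa^2=\omega^2-\lambda^2.
\end{equation}
The condition $v(1)=0$ says that $\lambda$ is a \emph{root} of $F=\cos\kappa-\lambda\kappa^{-1}\sin\kappa$. Put $R(\lambda)=(\D(\lambda)-\omega)^{-1}$. By variation of constants, $FR$ is entire and of exponential type in $\lambda$. The next lemma extends \cite[Proposition 1]{KNO}.

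\begin{lemma}\label{Lroots}
{\rm(a)} Large roots satisfy $\Re\lambda=\log(2|\lambda|/|\omega|)+o(1)$. There is at least one real root.

{\rm(b)} All roots are simple, except for the double root $\lambda=1$ at a threshold. Near $(1,\omega_N)$ the equation $F=0$ reads $\omega=\omega_N+c_N(\lambda-1)^2+O(|\lambda-1|^3)$ with $c_N>0$.

{\rm(c)} If $\Im\lambda$ is bounded and $\xi=\Re\lambda\to\pm\infty$, then $R(\lambda)=-\omega^{-1}P_\xi+o(1)$ in norm, locally uniformly in $\omega\neq0$. Here $P_\xi=0$ for $\xi<0$, while for $\xi>0$ it is the orthogonal projection onto the span of $(e^{-\xi(1-x)},0)$ and $(0,e^{-\xi x})$.
\end{lemma}

\begin{proof}
(a) For large $\lambda$ put $\tau=i\kappa=\lambda(1-\omega^2/\lambda^2)^{1/2}$. Then $2\tau F=(\tau-\lambda)e^\tau+(\tau+\lambda)e^{-\tau}$, so the roots satisfy
\begin{equation}\label{tau}
e^{\tau}=\pm(\lambda+\tau)/\omega.
\end{equation}
This gives the asymptotics. Also $F>0$ at $\lambda=-|\omega|$, and $F<0$ for large positive $\lambda$.

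(b) At a root with $\kappa\ne0$ we have $\sin\kappa\ne0$ and
\[
\partial_\lambda F=\omega^2(\lambda-1)\kappa^{-3}\sin\kappa,\qquad
\partial_\omega F=-\omega(\omega^2-\lambda)\kappa^{-3}\sin\kappa.
\]
A root with $\kappa=0$ occurs only for $\lambda=|\omega|=1$, and there $\partial_\lambda F=-1/3$. The claim follows, with $2c_N=\omega_N/(\omega_N^2-1)$.

(c) The operator $\D(\xi)$ has eigenvalues in $(-|\xi|,|\xi|)$ only if $\xi=\tau\coth\tau$ with $\tau>0$. They are $\pm\tau/\sinh\tau$. Their spectral projection $P$ has range spanned by $(\sinh\tau x,0)$ and $(0,\sinh\tau(1-x))$. Thus $P-P_\xi\to0$ and $P\sigma_2P\to0$. Write $\D(\lambda)-\omega=\D(\xi)-\omega+i\Im\lambda\,\sigma_2$ in blocks with respect to $P$. The first diagonal block is $-\omega+o(1)$, the second has an inverse of norm $O(1/|\xi|)$, and the other two are bounded. Block inversion completes the proof.
\end{proof}

We call $\gamma>0$ \emph{admissible} if there are no roots with $0<|\Im\lambda|\le\gamma$. Simple real roots stay real when $\omega$ varies, and the double root splits into real ones when $|\omega|$ increases. Hence one $\gamma$ is admissible on any compact interval of positive energies which contains no threshold, except possibly its left end. Negative energies are symmetric.

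\subsection{Non-homogeneous problem}\label{S23}

Let $\gamma$ be admissible. Denote by $L_\gamma$ and $H_\gamma$ the spaces of $\psi$ such that $\cosh(\gamma y)\psi$ lies in $L^2(\Pi)$ and in the domain of $\D$, respectively. By Lemma \ref{Lroots}(c), $R$ is bounded on the lines $\Im\lambda=\pm\gamma$. It defines inverses $G_\pm$ of $\D-\omega$ in the spaces with norms $\|e^{\mp\gamma y}f\|_{L^2}$, cf.\ \cite{KNO}.

For $f\in L_\gamma$, the difference $G_+f-G_-f$ is a finite sum of residues at the real roots. It vanishes exactly when $f\in(\D-\omega)H_\gamma$. So $\D-\omega:H_\gamma\to L_\gamma$ is injective and Fredholm. The annihilator of its range consists of the \emph{waves}, that is, the solutions $\varphi$ of $\D\varphi=\omega\varphi$ with $e^{-\gamma|y|}\varphi\in L^2$. Their space has dimension $d(\omega)\ge1$. If $\chi(y)$ is a smooth step from $0$ to $1$, then $\varphi=(G_+-G_-)[\D,\chi]\varphi$, so every wave is a sum of such residues.

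\begin{lemma}\label{Lexp}
Let $\D\psi=\omega\psi$ for large $y$, with $e^{-\gamma y}\psi\in L^2$ there. Then
\begin{equation}\label{exp}
\psi\sim\sum_p\psi_p(\x)e^{ip\cdot\x},\qquad y\to+\infty,
\end{equation}
where $p=(\pm\kappa,-\lambda)$ and $\lambda$ runs over the roots with $\Im\lambda\le0$. For each $\sigma>0$, subtracting the terms with $\Im\lambda\ge-\sigma$ leaves a remainder in $e^{-\sigma y}L^2$. The $\psi_p$ are polynomials whose leading parts are multiples of $s_p=(\omega,p_1-ip_2)$, and they are constant for large $p$. If all $\psi_p$ vanish, then $\psi=0$ for large $y$.
\end{lemma}

\begin{proof}
Take a step $\chi$ supported at large $y$ and put $f=[\D,\chi]\psi$. Then $\widehat{\chi\psi}=R\hat f$, where $\hat f$ is entire and of exponential type. Shifting the contour of the inverse transform downwards gives (\ref{exp}). Each term solves the differential equation, so its leading part lies in the kernel of the symbol of $\D-\omega$ at $p$, which is $\C s_p$. Large roots are simple and give multiples of $e^{-i\lambda y}e(x;\lambda,\omega)$.

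If all terms vanish, $R\hat f$ is entire. An entire quotient of two entire functions of exponential type has exponential type \cite{Levin}. By the Paley--Wiener theorem, the scalar product of $\chi\psi$ with any test function of $x$ has compact support in $y$. Analyticity of $\psi$ finishes the proof.
\end{proof}

The same holds as $y\to-\infty$. In particular, a trapped mode of any potential lies in $H_\gamma$ for every admissible $\gamma$. A point of the complex conic $p\cdot p=\omega^2$ is determined by $p_1-ip_2$. It follows that, on this conic,
\begin{equation}\label{spin}
s_p\cdot\overline{s_q}=0\quad\Longleftrightarrow\quad p=-\bar q.
\end{equation}

\subsection{Products of solutions}

Fix a closed disc $B\subset\Pi$. Let $\mathcal T_\omega$ be the space of solutions of $\D\psi=\omega\psi$ in the connected set $\Pi\setminus B$ with $e^{-\gamma|y|}\psi\in L^2$ near infinity. Let $\mathcal K_\omega$ be the subspace of those which are square integrable at both ends.

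A non-zero $\psi\in\mathcal K_\omega$ has infinitely many terms in (\ref{exp}). Otherwise, by Lemma \ref{Lexp} and analyticity, it would equal a finite sum of exponential polynomials throughout $\Pi\setminus B$, and such a sum cannot decay at both ends.

\begin{lemma}\label{Lprod}
Let $\E\subset\R\setminus\{0\}$ be finite. For each $\omega\in\E$ let $\varphi^\omega_1,\dots,\varphi^\omega_r\in\mathcal T_\omega$ be linearly independent, and let the first $k$ of them span the intersection $K_\omega$ of their span with $\mathcal K_\omega$. The numbers $k,r$ may depend on $\omega$. Assume that
\begin{equation}\label{sep}
K_\omega\cap\sigma_3K_{-\omega}=\{0\}\ \text{ in }\Pi\setminus B\quad\text{whenever }\omega,-\omega\in\E.
\end{equation}
Let $C^\omega$ be Hermitian matrices with $C^\omega_{il}=0$ for $i,l>k$. If
\begin{equation}\label{rel}
\sum_{\omega\in\E}\sum_{i,l}C^\omega_{il}\,\varphi_i^\omega\cdot\overline{\varphi_l^\omega}=0
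\end{equation}
on a non-empty open subset of $\Pi\setminus B$, then all $C^\omega$ vanish.
\end{lemma}

\begin{proof}
By analyticity, (\ref{rel}) holds in $\Pi\setminus B$. Identify $C^\omega$ with the tensor $\sum C^\omega_{il}\varphi^\omega_i\otimes\overline{\varphi^\omega_l}$, which vanishes when both factors are reduced modulo $\mathcal K_\omega$. Any non-zero Hermitian tensor can be written as $\sum_j\epsilon_jf_j\otimes\bar f_j$ with $\epsilon_j=\pm1$ and linearly independent $f_j$. We call the span of the $f_j$ its range. If the tensor vanishes modulo $\mathcal K_\omega$, the $f_j$ are dependent modulo $\mathcal K_\omega$. So the range contains a non-zero element of $\mathcal K_\omega$.

The matrix $\sigma_3$ preserves the products in (\ref{rel}). We use it to move each tensor with negative energy to the opposite energy, and we add tensors with the same energy. Two non-zero tensors cannot cancel, since their common range would contradict (\ref{sep}). Thus we may assume that all energies are positive.

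Suppose that the tensor at $\omega$ is $\sum\epsilon_jf_j\otimes\bar f_j\ne0$, and insert the expansions (\ref{exp}) in (\ref{rel}). For large $p$ we have $(f_j)_p=\alpha_{jp}s_p$. The pair $(p,q)$ then contributes
\begin{equation}\label{term}
s_p\cdot\overline{(g^p)_q(\x)}\;e^{i(p-\bar q)\cdot\x},\qquad g^p=\sum_j\epsilon_j\bar\alpha_{jp}f_j.
\end{equation}
Some element of the range has an infinite expansion, so $g^p\ne0$ for infinitely many $p$. The range is finite-dimensional, so its elements are determined by a fixed finite set of their coefficients. Together with (\ref{spin}), this yields one $q$ such that (\ref{term}) is non-zero for infinitely many $p$.

Only finitely many pairs decay more slowly than a given exponential. Hence each of these terms must be cancelled: there is a different triple $(\omega',p',q')$ with $p'-\bar q'=p-\bar q$. Let $\lambda,\mu,\lambda',\mu'$ be the roots belonging to $p,q,p',q'$. Then
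\[
\Im\lambda'+\Im\mu'=\Im\lambda+\Im\mu,\qquad\Re\mu'=\Re\lambda'-\Re\lambda+\Re\mu.
\]
All the imaginary parts are non-positive, so $|\Im\lambda'|\le|\lambda|+C$. Lemma \ref{Lroots}(a) gives $\Re\lambda'\le\Re\lambda+C$. Therefore $\Re\mu'\le C$, and $\mu'$ lies in a finite set.

Consequently the same $\omega'$ and $q'$ occur for infinitely many $p$. With $t=\bar q'-\bar q$, these $p$ satisfy
\[
p\cdot p=\omega^2,\qquad 2p\cdot t+t\cdot t=\omega'^2-\omega^2.
\]
A line meets a non-degenerate conic in at most two points. So $t=0$ and $\omega'=\omega$. Then $(\omega',p',q')=(\omega,p,q)$, a contradiction.
\end{proof}

\section{Dirac equation with potential}\label{S3}

\subsection{Obstruction matrix}\label{S31}

Let $V$ be smooth and supported in a closed disc $B\subset\Pi$. Multiplication by $V$ is compact from $H_\gamma$ to $L_\gamma$, so $\D+V-\omega$ has index $-d(\omega)$. Let $\varphi_1,\dots,\varphi_k$ be a basis of its kernel $K_\omega$, the space of trapped modes. Complete it to a basis $\varphi_1,\dots,\varphi_r$ of the solutions with $e^{-\gamma|y|}\varphi\in L^2$. These form the annihilator of the range, so $r=k+d(\omega)>k$.

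Choose $g_l\in C_0^\infty(\Pi)^2$ with $\ip{g_l}{\varphi_i}=\delta_{li}$. For real bounded $W$, consider the problem
\begin{equation}\label{aux}
(\D+V+W-\omega)\psi-\sum_{l=1}^r\beta_lg_l=f,\qquad\ip\psi{g_i}=c_i\quad(i\le k).
\end{equation}
The map $(\psi,\beta)\mapsto(f,c)$ is an isomorphism $H_\gamma\times\C^r\to L_\gamma\times\C^k$ for $W=0$, and hence for small $W$. For $f=0$ write $\beta=M(W)c$. The trapped modes of $V+W$ correspond to $\ker M(W)$, and they are close to elements of $K_\omega$. Pairing (\ref{aux}) with $\varphi_l$ gives
\begin{equation}\label{M}
M(W)_{li}=\ip{W\varphi_i}{\varphi_l}+O(\|W\|_\infty^2).
\end{equation}
Split $M$ into its upper $k\times k$ block $M'$ and the rest $M''$, and put
\[
\mathfrak m_\omega(W)=\bigl(\tfrac12(M'+M'^*),\ M''\bigr).
\]
If $M''=0$, then $\ip{M'c}c=\ip{(\D+V+W-\omega)\psi}\psi$ is real, so $M'$ is Hermitian. In particular, $\mathfrak m_\omega(W)=0$ implies $M(W)=0$.

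\begin{lemma}\label{Lonto}
Let $\E\subset\R\setminus\{0\}$ be finite, let the spaces $K_\omega$ satisfy {\rm(\ref{sep})}, and let $O'\subset\Pi\setminus B$ be open and non-empty. Then the derivative at $0$ of $W\mapsto(\mathfrak m_\omega(W))_{\omega\in\E}$ is surjective on the real functions in $C_0^\infty(O')$.
\end{lemma}

\begin{proof}
By (\ref{M}), a real linear functional which annihilates the image gives a relation (\ref{rel}) in $O'$. The $\varphi_i$ remain independent in $\Pi\setminus B$ by unique continuation. So Lemma \ref{Lprod} applies.
\end{proof}

Whenever such a derivative is surjective, we restrict $W$ to a finite-dimensional space on which it is bijective. We shall also use the following consequence of Brouwer's theorem.

\smallskip\noindent
(B) \emph{If a $C^1$ map $\R^n\to\R^n$ has a non-degenerate zero, then in every small ball around this zero all sufficiently close continuous maps have a zero.}

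\subsection{Removal of unwanted eigenvalues}

\begin{prop}\label{Pclean}
Let $\E=-\E$ be a finite subset of $\R\setminus\{0\}$, let $B\subset\Pi$ be a closed disc, and let $V_0\in C_0^\infty(\operatorname{int}B)$ be real. Assume that its trapped modes satisfy {\rm(\ref{sep})} and $\dim K_\omega\ge m_\omega\ge0$ for $\omega\in\E$. Then there are smooth real $V$ supported in $B$, arbitrarily close to $V_0$ in $L^\infty$, with $\dim K_\omega=m_\omega$ for $\omega\in\E$ and with no other non-zero eigenvalues.
\end{prop}

\begin{proof}
Call a real $V\in C_0^\infty(\operatorname{int}B)$ \emph{good} if (\ref{sep}) holds and $\dim K_\omega=m_\omega$ on $\E$. Condition (\ref{sep}) persists under small perturbations. We apply Lemma \ref{Lonto} to a smaller disc containing the support, with $O'$ the rest of $\operatorname{int}B$.

First choose a small $W$ such that each $\mathfrak m_\omega(W)$ equals $(Y_\omega,0)$, where $Y_\omega$ is a small Hermitian matrix with kernel of dimension $m_\omega$. Then $V_0+W$ is good.

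Cover $\R\setminus(\E\cup\{0\})$ by countably many compact subsets $I_n$, each of them a single threshold or an interval without thresholds. Fix $I=I_n$ and a $\gamma$ admissible on $I$. Injectivity of a Fredholm operator is stable, so the absence of eigenvalues in $I$ is an open condition on $V$. We claim that every good $V$ is a $C^\infty$ limit of good potentials satisfying it.

By (\ref{M}) with constant $W$, the eigenvalues in $I$ are isolated. They form a closed set, so there are finitely many. At each of them take $\varphi_1,\dots,\varphi_k$ orthonormal and $\varphi_{k+1}$ orthogonal to them. Adding these energies to $\E$ creates no new opposite pair. So Lemma \ref{Lonto} gives $W_*$ which annihilates the derivatives of $\mathfrak m_\omega$ for $\omega\in\E$ and satisfies, at each eigenvalue in $I$,
\[
\ip{W_*\varphi_i}{\varphi_l}=l\,\delta_{il},\qquad\ip{W_*\varphi_i}{\varphi_{k+1}}=1\qquad(i,l\le k).
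\]
The implicit function theorem gives good potentials $V_t=V+tW_*+O(t^2)$. Shift an eigenvalue in $I$ by a small real $s$. Up to $O(t^2+s^2)$, the first $k+1$ rows of $M(V_t-V-s)$ are
\[
\begin{pmatrix}t\operatorname{diag}(1,\dots,k)-s\\ t\,(1,\dots,1)\end{pmatrix}.
\]
This matrix is injective for $(t,s)\ne0$, so it is bounded below by $c(|t|+|s|)$. Thus, for small $t\ne0$, the potential $V_t$ has no eigenvalues in fixed neighbourhoods in $I$ of the old ones. By compactness it has none in the rest of $I$. The claim is proved.

Apply the claim to $I_1,I_2,\dots$ in turn. Take the steps so small that the potentials converge in $C^\infty$ and the limit keeps all the open conditions already achieved. The dimension of the kernel is upper semicontinuous. Hence the limit has $\dim K_\omega\ge m_\omega$ on $\E$, and also $\dim K_\omega\le m_\omega$ if it is close to the first good potential.
\end{proof}

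\subsection{Reduction to the support of the potential}

Let $G^\omega$ be the compression of $\frac12(G_++G_-)$ to a closed disc in $\Pi$ containing the support of $V$. It is self-adjoint, because $R(\lambda)^*=R(\bar\lambda)$. Every trapped mode restricts to an element of $\ker(1+G^\omega V)$. Conversely, if $\psi$ lies in this kernel and $V\psi$ is orthogonal to all waves, then $-G_+V\psi=-G_-V\psi$ extends $\psi$ to an element of $K_\omega$. Hence
\begin{equation}\label{count}
\dim K_\omega\ge\dim\ker(1+G^\omega V)-d(\omega).
\end{equation}

\begin{lemma}\label{LBS}
Let $B_0$ be a disc, $G_0$ a compact self-adjoint operator in $L^2(B_0)^2$, and $U_0$ a real bounded function. Let $\psi_1,\dots,\psi_n$ be a basis of $\ker(1+G_0U_0)$ and put $f_i=U_0\psi_i$. For self-adjoint $G$ and real $U$ with $\nu=\|G-G_0\|+\|U-U_0\|_\infty$ small, there is a Hermitian matrix $\Lambda$, depending smoothly on $(G,U)$, such that
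\[
\Lambda_{li}=\ip{(G-G_0)f_i}{f_l}-\ip{(U-U_0)\psi_i}{\psi_l}+O(\nu^2).
\]
There is an isomorphism $\ker\Lambda\to\ker(1+GU)$ of the form $b\mapsto\sum b_i\psi_i+O(\nu|b|)$.
\end{lemma}

\begin{proof}
Since $\psi_i=-G_0f_i$, the $f_i$ are independent and annihilate the range of $1+G_0U_0$. Choose $\rho_j$ with $\ip{f_i}{\rho_j}=\delta_{ij}$ and consider
\[
\psi+GU\psi=\sum\mu_j\rho_j,\qquad\ip{U\psi}{\rho_j}=b_j.
\]
For $\nu=0$ this problem for $(\psi,\mu)$ has index zero and trivial kernel. So it is uniquely solvable for small $\nu$. Put $\mu=\Lambda b$. Then $\ip{\Lambda b}b=\ip{\psi+GU\psi}{U\psi}$ is real. The expansion follows from $\mu_l=\ip{(GU-G_0U_0)\psi}{f_l}$.
\end{proof}

\section{Trapped modes}\label{S4}

For Theorem \ref{T1} we enlarge $\E$ so that $\E=-\E$, with $m_\omega=0$ at the added points. Put $n_\omega=m_\omega+d(\omega)$. In the next two subsections we construct smooth potentials, supported in small discs, such that
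\begin{equation}\label{goal}
\dim\ker(1+G^\omega V)\ge n_\omega\quad(\omega\in\E)\qquad\text{and (\ref{sep}) holds.}
\end{equation}

\subsection{Potentials near an edge}\label{S41}

By symmetry we may take the edge point to be the origin. Let $P$ be the Bergman projection of the half-plane $x>0$, that is, the orthogonal projection in $L^2$ onto holomorphic functions. After the Fourier transform in $y$, it is the projection onto $e^{-\xi x}$ for $\xi>0$ and zero for $\xi<0$. With $\zeta=(z-1)/(z+1)$, the functions $v_k=\zeta^k\,d\zeta/dz$, $k\ge0$, form an orthogonal basis of its range. If $U_0=\varrho(|\zeta|^2)$, then
\[
PU_0v_k=\Bigl(\int_0^1\varrho\,d\nu_k\Bigr)v_k,\qquad d\nu_k=(k+1)s^k\,ds.
\]

The probability measures $\nu_k$ concentrate at $s=1$ as $k\to\infty$. Given a small $\eta'>0$, we can therefore choose successively indices $k_i$ and functions $\chi_i\in C_0^\infty(0,1)$, $1\le i\le\sum n_\omega$, with disjoint supports, such that $0\le\chi_i\le1$ and $\int\chi_i\,d\nu_{k_i}>1-\eta'$. The matrix $(\int\chi_i\,d\nu_{k_l})$ is within $2\eta'$ of the identity as an operator on $\ell^\infty$. So there is $\varrho=\sum c_i\chi_i$ for which each $\omega\in\E$ is an eigenvalue of $PU_0P$ of multiplicity at least $n_\omega$, and
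\begin{equation}\label{amp}
\|U_0\|_\infty\le(1-2\eta')^{-1}\max_{\omega\in\E}|\omega|.
\end{equation}

Let $B_0$ be a closed disc in the half-plane with $\operatorname{supp}U_0$ in its interior. We take $V(\x)=(U_0+W)(\x/h)$ with $W\in C_0^\infty(\operatorname{int}B_0)$. Let $G_h^\omega$ be the operator $G^\omega$ on $hB_0$, transported to $B_0$ by dilation. We claim that, in norm,
\[
G^\omega_h\to G^\omega_0,\qquad G_0^\omega(u,v)=-\omega^{-1}(0,Pv)|_{B_0},\qquad h\to0.
\]
Indeed, $P$ commutes with dilations, and $e^{\pm\gamma y}\to1$ uniformly on $hB_0$. Compress the symbols $R(\xi\pm i\gamma)$ and the symbol of $G_0^\omega$ to $0<x<1/2$. By Lemma \ref{Lroots}(c), their difference is bounded and tends to zero as $|\xi|\to\infty$. Bounded frequencies do not contribute, because $\int_{|\xi|<L}\|\hat f\|^2d\xi\le CLh\|f\|^2$ for $f$ supported in $hB_0$. This proves the claim.

The space $\Z_\omega=\ker(1+G_0^\omega U_0)$ is spanned by those $(0,v_k)$ for which $v_k$ has eigenvalue $\omega$. Let $\Lambda_\omega$ be the corresponding matrix from Lemma \ref{LBS}. The functions $v_k\bar v_l$ are linearly independent on any disc. Hence the derivative of $W\mapsto(\Lambda_\omega(G_0^\omega,U_0+W))_{\omega\in\E}$ maps onto all tuples of Hermitian matrices. By (B), there are $W_h\to0$ in a fixed finite-dimensional space such that $\Lambda_\omega(G_h^\omega,U_0+W_h)=0$ for all $\omega\in\E$. This gives the dimensions in (\ref{goal}).

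By Lemma \ref{LBS}, rescaled trapped modes at $\omega$, normalized in $L^2(B_0)$, approach $\Z_\omega$. On a fixed annulus in $B_0$ surrounding the supports, restriction is injective on $\Z_{\pm\omega}$, and $\Z_\omega\cap\sigma_3\Z_{-\omega}=\{0\}$. For small $h$ the same holds for the trapped modes. By analytic continuation, (\ref{sep}) follows.

\subsection{Potentials near an interior point}\label{S42}

Here the limit problem lives in the plane. A \emph{zero mode} of $U_0$ is a solution of $(\D+U_0)\psi=0$ in $\R^2$ which tends to zero at infinity.

\begin{lemma}\label{Lrad}
For every $n$ there is a real radial $U_0\in C_0^\infty(\R^2)$ with the following properties.

{\rm(a)} The space $\Z$ of zero modes has an $L^2(\R^2)$-orthonormal basis $\psi_j$, $\psi_{-j}=\J\psi_j$, $j\in S$. Here $S\subset\{\frac32,\frac52,\dots\}$ is finite and has at least $n$ elements. Outside a disc containing $\operatorname{supp}U_0$, the mode $\psi_j$, $j\in S$, is a non-zero multiple of $(\bar z^{-j-1/2},0)$.

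{\rm(b)} Every Hermitian operator on $\Z$ which commutes with $\J$ is the compression to $\Z$ of a real $W\in C_0^\infty$ supported near the origin.
\end{lemma}

The proof is in the Appendix. Take $n=\sum n_\omega$. Partition $S$ into sets $S_\omega$ with at least $n_\omega$ elements, and let $\Z_\omega$ be spanned by $\psi_{\pm j}$, $j\in S_\omega$. Let $B_0$ be a closed disc centred at $0$ with $\operatorname{supp}U_0$ in its interior. For $\x_0\in O$ put
\[
V(\x_0+h\x)=h^{-1}U_0(\x)+W(\x).
\]

A fundamental solution of $\D-\omega$ in the plane is $-\frac14(\D+\omega)Y_0(|\omega||\x|)$, where $Y_0$ is the Bessel function. Near $(\x_0,\x_0)$ the kernel of $G^\omega$ differs from it by a smooth function, since the difference solves an elliptic equation in each variable. Put $\Gamma=-(2\pi)^{-1}\log|\x|$. After rescaling, $G^\omega V$ becomes $G_h^\omega(U_0+hW)$, where $G^\omega_h$ has the kernel
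\[
(\D\Gamma)(\x-\x')+h\omega\Gamma(\x-\x')+C_h+O(h^2|\log h|)
\]
with a constant matrix $C_h=O(h|\log h|)$.

Let $G_0$ be convolution with $\D\Gamma$. Then $\ker(1+G_0U_0)$ consists of the restrictions of zero modes. Since $\psi_j=O(|\x|^{-2})$, the functions $f_j=U_0\psi_j=-\D\psi_j$ have mean zero. So $C_h$ does not contribute to the linear term in Lemma \ref{LBS}, and Plancherel's theorem gives $\ip{\Gamma*f_j}{f_l}=\delta_{jl}$. Thus
\[
-h^{-1}\Lambda_\omega=W_\Z-\omega+o(1),
\]
uniformly for bounded $W$, where $W_\Z$ is the compression of $W$ to $\Z$.

Let $Y=(Y_\omega)_{\omega\in\E}$ range over a small closed ball of tuples of Hermitian operators on the spaces $\Z_\omega$ which commute with $\J$. By Lemma \ref{Lrad}(b), we can choose $W$ affine in $Y$ with $W_\Z=\bigoplus(\omega+Y_\omega)$. The block of $-h^{-1}\Lambda_\omega$ on $\Z_\omega^\perp$ is uniformly invertible. Its Schur complement on $\Z_\omega$ is $Y_\omega+T_\omega(Y)$, where $T_\omega$ is Hermitian, continuous in $Y$, and tends to zero uniformly as $h\to0$.

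The edges break the symmetry $\J$, so we cannot simply cancel $T_\omega$. Write $T_\omega=T_\omega^++T_\omega^-$ with Hermitian parts satisfying $\J T_\omega^\pm\J^{-1}=\pm T_\omega^\pm$. The modulus $|T_\omega^-|$ commutes with $\J$. For small $h$, Brouwer's theorem therefore gives a solution of
\[
Y_\omega=|T_\omega^-(Y)|-T_\omega^+(Y),\qquad\omega\in\E.
\]
The Schur complement is then $|T^-_\omega|+T^-_\omega$. The spectrum of $T_\omega^-$ is symmetric about zero, with multiplicities. Hence the kernel has dimension at least $\frac12\dim\Z_\omega\ge n_\omega$.

Unit vectors in $\ker\Lambda_\omega$ approach $\Z_\omega$ as $h\to0$. By Lemma \ref{Lrad}(a), $\Z_\omega\cap\sigma_3\Z_{-\omega}=\{0\}$ on an annulus surrounding the supports. So (\ref{sep}) follows as in Sect.~\ref{S41}, and (\ref{goal}) holds.

\subsection{Proof of Theorem \ref{T1}}

Let $\omega=0$. For large $y$, the component $u$ is antiholomorphic and $v$ is holomorphic. Each vanishes on one edge, and its extension by zero across that edge satisfies the same equation. So both vanish for large $y$, and then everywhere by unique continuation. This proves (iii).

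By (\ref{count}) and (\ref{goal}), the potentials constructed above satisfy the assumptions of Proposition \ref{Pclean}, with $B\subset O$ when $h$ is small. Sect.~\ref{S42} gives (i). Sect.~\ref{S41} and (\ref{amp}) give (ii). \qed

\subsection{Proof of Theorem \ref{T2}(i)}

A trapped mode satisfies $\psi=-G_+V\psi$, so $\|V\|_\infty\ge\|G_+\|^{-1}>0$. This is the argument of \cite{KNO}. The bound $\delta_*(\omega)\le\omega$ follows from Theorem \ref{T1}(ii). For the remaining bound we need the following form of \cite[Theorem 1.1]{KNO}, with support away from the edges. We include a short proof.

\begin{lemma}\label{Lthr}
Fix a closed disc in $\Pi$. For all $\omega'<\omega_N$ close to $\omega_N$ there is a smooth potential $V_0$, supported in this disc, with a trapped mode at $\omega'$, and $\|V_0\|_\infty\to0$ as $\omega'\to\omega_N$.
\end{lemma}

\begin{proof}
Let $\lambda_0=1,\lambda_1,\dots,\lambda_n$ be the real roots at $\omega_N$, and put $w_j=e^{-i\lambda_jy}e(x;\lambda_j,\omega_N)$. The double root gives one further wave, so $d(\omega_N)=n+2$. Fix $\gamma$ admissible for $\omega_N$. At $\omega'$ the double root splits and gives solutions $w^\pm$ which decay as $y\to\pm\infty$ and tend to $w_0$ locally as $\omega'\to\omega_N$. With a smooth step $\chi$, we look for
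\[
\psi=\psi'+\alpha_+\chi w^++\alpha_-(1-\chi)w^-,\qquad\psi'\in H_\gamma.
\]
The map $(\psi',\alpha_+,\alpha_-)\mapsto(\D-\omega')\psi\in L_\gamma$ is norm continuous up to $\omega'=\omega_N$. There it has index $-n$, and its kernel corresponds to $\C w_0$. The annihilator of its range is spanned by $w_0,\dots,w_n$, because $\int_0^1\sigma_2w_0\cdot\bar w_j\,dx=0$. For $j\ge1$ this follows from $\lambda_j\ne1$, and for $j=0$ from $d\omega/d\lambda=0$ at the threshold.

So the construction (\ref{aux}) applies to this ansatz, with $V=0$, $k=1$, $r=n+1$ and $W$ supported in the disc. At $\omega'=\omega_N$ the derivative of $\mathfrak m$ is $(\ip{Ww_0}{w_j})_j\in\R\times\C^n$. It is surjective if $|w_0|^2$ and the functions $w_0\cdot\bar w_j$, $w_j\cdot\bar w_0$, $j\ge1$, are linearly independent.

Let $k_j$ be the value of $\kappa$ at $\lambda_j$. Since $\omega_N>1$, we may take $k_j>0$, and these numbers are distinct because $\lambda=\kappa\cot\kappa$. By (\ref{spin}), the highest $x$-frequency in $w_0\cdot\bar w_j$ and in its conjugate is exactly $k_0+k_j$. For $j\ge1$ these two functions have different $y$-frequencies. Independence follows.

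By (B), for $\omega'$ close to $\omega_N$ there is a small $W$ with $\mathfrak m(W)=0$. For $\omega'<\omega_N$ the function $\psi$ lies in the domain of $\D$. So $M(W)=0$ as in Sect.~\ref{S31}, and we take $V_0=W$.
\end{proof}

Fix such $\omega'\in(\omega,\omega_N)$ and $V_0$, and now take $\gamma$ admissible on $[\omega,\omega']$. Let $\chi\in C_0^\infty(\R)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Put
\[
V_L=V_0-(\omega'-\omega)\chi(y/L).
\]
Then $\D+V_L-\omega=\D+V_0-E_L(y)$, where $E_L\in[\omega,\omega']$, $E_L=\omega'$ for $|y|\le L$, and $E_L'=O(1/L)$. Let $\mathcal A_\infty$ be the isomorphism (\ref{aux}) for $(V_0,\omega')$ with $W=0$. Let $\mathcal A_L$ be the same operator with $E_L$ in place of $\omega'$.

We show that $\mathcal A_L$ is uniformly invertible for large $L$. Take $\theta\in C_0^\infty(-1,1)$, equal to $1$ near $0$, such that the functions $\theta_j=\theta(y/\sqrt L-j)$, $j\in\mathbb Z$, satisfy $\sum\theta_j^2=1$. For $j\ne0$ let $G_j$ be the inverse of $\D-E_L(j\sqrt L)$ in the norm $\|e^{\gamma y\operatorname{sgn}j}f\|_{L^2}$. These inverses are uniformly bounded. Define
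\[
(f,c)\mapsto\Bigl(\theta_0\psi_0+\sum_{j\ne0}\theta_jG_j\theta_jf,\ \beta_0\Bigr),\qquad(\psi_0,\beta_0)=\mathcal A_\infty^{-1}(\theta_0f,c).
\]
The supports have bounded overlap. Both $\theta_j'$ and the oscillation of $E_L$ on $\operatorname{supp}\theta_j$ are $O(L^{-1/2})$. So this map is a uniformly bounded left and right inverse of $\mathcal A_L$ up to $O(L^{-1/2})$.

Let $W$ range over a small ball, independent of $L$, in the finite-dimensional space given by Lemma \ref{Lonto} for $V_0$ and $\E=\{\omega'\}$. Let $M_L(W)$ and $M_\infty(W)$ be the obstruction matrices. If $\psi$ solves the limit problem with data $(0,c)$, then
\[
|M_L(W)c-M_\infty(W)c|\le C\|(E_L-\omega')\psi\|_{L_\gamma}\to0.
\]
The convergence is uniform for $|c|\le1$ and $W$ in the ball, by compactness. By (B) and the symmetry argument of Sect.~\ref{S31}, there are $W_L\to0$ with $M_L(W_L)=0$. Thus $V_L+W_L$ has a trapped mode at $\omega$, and
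\[
\|V_L+W_L\|_\infty\le\omega_N-\omega+\|V_0\|_\infty+\|W_L\|_\infty.
\]
The last two terms can be made arbitrarily small. \qed

\subsection{Proof of Theorem \ref{T2}(ii)}

Let $\varepsilon=\omega_N-\omega\le\delta\le1$ and $-\varepsilon\le V\le\delta$, and let $\psi$ be a trapped mode. Put $Q=V+\varepsilon\in[0,2\delta]$. Then
\[
(\D-\omega_N)\psi=f:=-Q\psi.
\]
We use a weight adapted to $Q$. For $L\ge1$ let
\[
q(y)=\int_0^1Q\,dx,\qquad\Phi(y)=L\int_0^yq.
\]
In this subsection, norms and scalar products on $\R$ and $\Pi$ carry the weight $e^{2\Phi}$, and $\ip\cdot\cdot_x$ is the product in $L^2(0,1)$. Fix $\gamma$ admissible for $\omega_N$. By Lemma \ref{Lroots}, the non-real roots at $\omega$ satisfy $|\Im\lambda|\ge c\sqrt\varepsilon$, while $\Phi'=L\varepsilon$ for large $|y|$. We take $\delta$ so small, depending on $L$, that $L\varepsilon<c\sqrt\varepsilon$ and $\Phi'\le\gamma/2$. Then $\|\psi\|<\infty$. The constants $C$ below depend only on $N$.

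The eigenvalues of $\D(\lambda)$ are simple for real $\lambda$. Analytic perturbation theory gives, at the energy $\omega_N$,
\[
R(\lambda)=\sum_{j=1}^n\frac{c_j\ip\cdot{e_j}_x\,e_j}{\lambda-\lambda_j}
+\frac{\ip\cdot{e_0}_x+(\lambda-1)\ip\cdot{e_*}_x}{(\lambda-1)^2}\bigl(e_0+(\lambda-1)e_*\bigr)+R_1(\lambda).
\]
Here $e_j$ are eigenfunctions at the simple real roots, $c_j$ are constants, and $R_1$ is holomorphic and bounded for $|\Im\lambda|\le\gamma$. To obtain $e_0$ and $e_*$, let $E(\lambda)$ be the eigenvalue with $E(1)=\omega_N$. Multiply its normalized analytic eigenfunction by $\bigl((\lambda-1)^2/(E(\lambda)-\omega_N)\bigr)^{1/2}$, and take the first two Taylor coefficients at $\lambda=1$. The factor is real by Lemma \ref{Lroots}(b). We have
\[
(\D(\lambda)-\omega_N)e_j=(\lambda-\lambda_j)\sigma_2e_j,\qquad
(\D(\lambda)-\omega_N)\bigl(e_0+(\lambda-1)e_*\bigr)=(\lambda-1)^2\sigma_2e_*.
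\]
All these functions of $x$ are bounded, and $e_*\ne0$. Also $\min|e_0|>0$, since $e_0$ is a non-zero solution of a first-order system.

Multiply $\psi$ and $f$ by $e^{iy}$, which shifts $\lambda$ by $1$, and keep the notation. Put
\[
a_j=c_j\ip\psi{\sigma_2e_j}_x,\qquad b=\ip\psi{\sigma_2e_*}_x,\qquad f_l=\ip f{e_l}_x\quad(l=0,\dots,n,*).
\]
Writing $R_1$ also for the Fourier multiplier, we obtain
\begin{gather}
\psi=be_0+\rho,\qquad\rho=\sum a_je_j+ib'e_*+R_1f,\label{dec}\\
ia_j'-(\lambda_j-1)a_j=c_jf_j,\qquad-b''=f_0+if_*'.\label{ode}
\end{gather}
The multiplier $R_1$ is bounded with the weights $e^{\pm\gamma y}$. So its block between unit $y$-intervals at distance $s$ has norm at most $Ce^{-\gamma s}$, and Schur's test gives $\|R_1f\|\le C\|f\|$. Hence $a_j$, $b$ and, by (\ref{dec}), $b'$ have finite weighted norms. This justifies the integrations by parts below.

Put $g=\|Q^{1/2}\psi\|$. By the Cauchy--Schwarz inequality,
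\begin{equation}\label{fl}
|f_l(y)|^2\le Cq(y)\int_0^1Q|\psi|^2dx.
\end{equation}
Since $\lambda_j$ is real, (\ref{ode}) and (\ref{fl}) give
\[
2L\|q^{1/2}a_j\|^2=-\int e^{2\Phi}(|a_j|^2)'\,dy\le Cg\|q^{1/2}a_j\|.
\]
So $\|q^{1/2}a_j\|\le Cg/L$. Using (\ref{dec}) and $\min|e_0|>0$, we get
\begin{equation}\label{rho}
\|Q^{1/2}\rho\|\le C(L^{-1}+\delta)g+C\delta^{1/2}\|b'\|,\qquad\|q^{1/2}b\|\le C(g+\|b'\|).
\end{equation}
Now pair the second equation in (\ref{ode}) with $b$. As $\ip{f_0}b=-g^2+\ip{Q\psi}\rho$, the result is
\[
\|b'\|^2+g^2=\ip{Q\psi}\rho-i\ip{f_*}{b'+2Lqb}-2L\ip{qb'}b.
\]
By (\ref{fl}) and (\ref{rho}), the modulus of the right-hand side is at most
\[
C(L^{-1}+L\delta^{1/2})(\|b'\|^2+g^2).
\]
Choose $L$ large and then $\delta=\delta_N$ small. We obtain $g=0$. Since $Q=\varepsilon>0$ for large $|y|$, unique continuation gives $\psi=0$, a contradiction. Together with part (i), this proves (ii). \qed

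\subsection{Proof of Theorem \ref{T2}(iii)}

First, $\gamma=2$ is admissible for small $\omega$. Indeed, $F\to e^{-\lambda}$ locally uniformly as $\omega\to0$, so all roots tend to infinity. For a root with $|\Im\lambda|\le2$ we have $\Im\tau=(1+o(1))\Im\lambda$. Then (\ref{tau}) gives
\[
|\sin\Im\tau|=|\Im(\lambda+\tau)|/|\lambda+\tau|=o(1)|\Im\tau|.
\]
Since $2<\pi$, the root is real.

Let $\psi=(u,v)$ be a trapped mode with $\|V\|_\infty\le\omega$. Put $Q=\omega-V\in[0,2\omega]$ and $(f_1,f_2)=Q\psi$. On the line $\lambda=\xi+i\pi/2$,
\[
\hat v_x+\lambda\hat v=i\hat f_1,\qquad\hat u_x-\lambda\hat u=i\hat f_2,\qquad
\bigl(e^{i\pi x}\hat v\bar{\hat u}\bigr)_x=ie^{i\pi x}\bigl(\hat f_1\bar{\hat u}-\hat v\bar{\hat f}_2\bigr).
\]
Integrate the last identity in $x$ and $\xi$. The boundary conditions and Parseval's formula give
\begin{equation}\label{id}
\int_\Pi Q\cos(\pi x)\,(|v|^2-|u|^2)\,e^{-\pi y}\,dxdy=0.
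\end{equation}

Let $L=\frac12|\log\omega|$. For $\xi\le L$, integration from $x=1$ gives $\|\hat v\|\le e^L\|\hat f_1\|$ in $L^2(0,1)$. For $\xi>L$, the function $x\hat v$ vanishes at both ends and satisfies $(\partial_x+\lambda)(x\hat v)=\hat v+ix\hat f_1$. Hence $\xi\|x\hat v\|\le\|\hat v\|+\|\hat f_1\|$. The component $u$ is treated symmetrically. In the norm of $L^2(\Pi,e^{-\pi y}dxdy)$ we obtain
\[
\|xv\|+\|(1-x)u\|\le C(L^{-1}+\omega e^L)\|\psi\|\le CL^{-1}\|\psi\|.
\]
Subtracting (\ref{id}) from $\|Q^{1/2}\psi\|^2$, we find
\[
(\omega-\|V\|_\infty)\|\psi\|^2\le\int_\Pi Q\bigl((1-\cos\pi x)|v|^2+(1+\cos\pi x)|u|^2\bigr)e^{-\pi y}dxdy\le\frac{C\omega}{L^2}\|\psi\|^2.
\]
So $\delta_*(\omega)\ge\omega(1-C|\log\omega|^{-2})$, and part (i) completes the proof. \qed

\appendix
\section{Proof of Lemma \ref{Lrad}}

(a) Use polar coordinates $(r,\theta)$, and put $t=\log r$ and $\varrho(t)=-rU_0$. For $j\in\mathbb Z+\frac12$, the function
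\[
\psi=r^{-1/2}\bigl(ib(t)e^{i(j+1/2)\theta},\ a(t)e^{i(j-1/2)\theta}\bigr)
\]
solves $(\D+U_0)\psi=0$ if and only if $a'=ja-\varrho b$ and $b'=\varrho a-jb$. The map $\J$ interchanges $j$ and $-j$, so let $j>0$. The solution regular at the origin is unique up to a factor. We take $(a,b)$ real, and its polar angle satisfies
\[
\vartheta_j'=\varrho-j\sin2\vartheta_j,\qquad\vartheta_j(-\infty)=0.
\]
This solution is a zero mode exactly when $\vartheta_j\in\frac\pi2+\pi\mathbb Z$ to the right of $\operatorname{supp}\varrho$. It then has the stated form outside the support. The space $\Z$ is finite-dimensional, because convolution with $\D\Gamma$ is compact on a disc. So it suffices to obtain zero modes for $j=\frac32,\dots,n+\frac12$ and none for $j=\frac12$.

Let $\chi$ be smooth, positive on a short interval, zero elsewhere, and of integral $1$. For $\varrho=s\chi$, $0\le s\le\pi$, let $\Theta_j(s)$ be the angle at the end of the interval when it starts from $0$. This function is strictly increasing. If the interval is short, then $|\Theta_j(s)-s|<\pi/4$ for $j\le n+\frac12$. Hence there is exactly one $s_j\in(0,\pi)$ with $\Theta_j(s_j)\in\frac\pi2+\pi\mathbb Z$. The corresponding trajectory stays in $(0,\pi/2)$ inside the interval, where the right-hand side decreases strictly in $j$. By comparison, the $s_j$ are distinct. Choose disjoint closed intervals $I_j\subset(0,\pi)$ centred at them.

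Let $\varrho_0\ge0$ be smooth, supported in $t<0$, equal to $ce^t$ with $c>0$ near $-\infty$, and such that $\int\varrho_0<\pi/2$. Put
\[
\varrho(t)=\varrho_0(t)+\sum_{l=1}^ns^{(l)}\chi(t-lT),\qquad s^{(l)}\in I_{l+1/2}.
\]
Then $0\le\vartheta_j(0)<\pi/2$. Between the bumps, every angle outside $\frac\pi2+\pi\mathbb Z$ relaxes to the nearest multiple of $\pi$. For large $T$, a bump whose strength $s$ is bounded away from $s_j$ leaves this multiple unchanged if $s<s_j$, and raises it by $\pi$ if $s>s_j$.

Thus $\vartheta_{1/2}$ ends near a multiple of $\pi$ for all parameters. For $j=l+\frac12$, there is an integer $k_j$, independent of the parameters, such that $\vartheta_j((n+1)T)$ is near $k_j\pi$ when $s^{(l)}$ is the left end of $I_j$, and near $(k_j+1)\pi$ when it is the right end. The Poincar\'e--Miranda theorem gives parameters for which all these angles equal $(k_j+\frac12)\pi$.

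(b) Compressions of real functions are Hermitian and commute with $\J$. If they do not exhaust such operators, there is a non-zero Hermitian $C$ commuting with $\J$ such that $\sum C_{jl}\psi_j\cdot\bar\psi_l=0$ near the origin. There $U_0=-c$. With $p_\alpha=(\cos\alpha,\sin\alpha)$, Bessel's integral gives
\[
\psi_j=\int_0^{2\pi}r_j(\alpha)e^{icp_\alpha\cdot\x}d\alpha,\qquad r_j(\alpha)=\nu_je^{i(j+1/2)\alpha}(1,e^{-i\alpha}),\quad\nu_j\ne0.
\]
Put $H(\alpha,\beta)=\sum C_{jl}\,r_j(\alpha)\cdot\overline{r_l(\beta)}$. By analyticity,
\[
\iint H(\alpha,\beta)e^{ic(p_\alpha-p_\beta)\cdot\x}\,d\alpha\,d\beta=0\qquad\text{for all }\x\in\R^2.
\]
Off a null set, the map $(\alpha,\beta)\mapsto p_\alpha-p_\beta$ is two-to-one. Its two preimages are interchanged by the measure-preserving involution $(\alpha,\beta)\mapsto(\beta+\pi,\alpha+\pi)$. Therefore
\[
H(\beta+\pi,\alpha+\pi)=-H(\alpha,\beta).
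\]
On the other hand, $C=\J C\J^{-1}$ has the matrix $\bar C_{jl}=C_{lj}$ in the basis $\J\psi_j$, and the density of $\J\psi_j$ at $\alpha+\pi$ is $\J r_j(\alpha)$. Computing $H$ in this basis gives
\[
H(\beta+\pi,\alpha+\pi)=\sum C_{lj}\,\J r_j(\beta)\cdot\overline{\J r_l(\alpha)}=H(\alpha,\beta).
\]
Hence $H=0$. Since
\[
H=(1+e^{-i(\alpha-\beta)})\sum C_{jl}\nu_j\bar\nu_l\,e^{i(j+1/2)\alpha-i(l+1/2)\beta},
\]
we get $C=0$, a contradiction. \qed

\end{document}
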